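\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calL}{\mathcal L}
\newcommand{\calH}{\mathcal H}
\newcommand{\Maj}{\mathfrak M}
\newcommand{\Arc}{\mathfrak N}
\newcommand{\eps}{\varepsilon}

\title[Liouville exponential sums and dilations]
{On the exponent $1/3$ for the $L^1$ norm of Liouville exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I_\lambda(X)$ be the $L^1$ norm of the Liouville exponential sum of
length $X$, and let $\ell$ and $\calL$ be the lower and upper limits of
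$\log I_\lambda(X)/\log X$. We give a short proof of the theorem of Krause,
Li, Sun and Wang that $2\ell+\calL\ge1$, and hence $\calL\ge1/3$.
The major arcs are handled by Plancherel's theorem, without Gauss sums or
the hybrid large sieve.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda(n)=(-1)^{\Omega(n)}$ be the Liouville function. With
$e(t)=e^{2\pi it}$ and $\T=\R/\Z$, we study
\[
 S_X(\alpha)=\sum_{n\le X}\lambda(n)e(n\alpha),
 \qquad I_\lambda(X)=\int_\T|S_X(\alpha)|\,d\alpha .
\]
The trivial bounds are
\begin{equation}\label{eq:trivial}
 1=|\widehat{S_X}(1)|\le I_\lambda(X)\le\|S_X\|_2\le X^{1/2},
\end{equation}
and the upper one is believed to have the correct exponent.
A theorem of Pandey and Radziwi\l\l~\cite[Theorem~1.2]{PR1} states that,
whenever $L(\rho,\chi)=0$ for a primitive Dirichlet character $\chi$,
\begin{equation}\label{eq:PR}
 I_\lambda(X)\gg_{\rho,\chi,\eps}X^{(\Re\rho)/2-\eps}
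 \qquad(X\ge2,\ \eps>0).
\end{equation}
A zero on the critical line gives $I_\lambda(X)\gg_\eps X^{1/4-\eps}$, which
Li, Sun and Wang~\cite{LSW} sharpened to $I_\lambda(X)\gg X^{1/4}$.
Krause, Li, Sun and Wang~\cite[Theorem~1.1]{KLSW} then went beyond the
exponent $1/4$ on a sequence of scales. Our purpose is to give a simpler
proof of their result.

\begin{theorem}\label{thm:main}
The exponents
\[
 \ell=\liminf_{X\to\infty}\frac{\log I_\lambda(X)}{\log X},
 \qquad
 \calL=\limsup_{X\to\infty}\frac{\log I_\lambda(X)}{\log X}
\]
satisfy $0\le\ell\le\calL\le1/2$ and $2\ell+\calL\ge1$.
Consequently $\calL\ge1/3$, so that for each $\eps>0$ the inequality
$I_\lambda(N)\ge N^{1/3-\eps}$ holds for infinitely many integers $N$.
\end{theorem}

\begin{remark}
Apart from textbook facts, the only result we quote is \eqref{eq:PR}.
As in \cite{KLSW}, it serves only to reduce the theorem to the case in
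which the following hypothesis holds.
\end{remark}

\noindent\textbf{Hypothesis \boldmath$\calH$.}
No Dirichlet $L$-function vanishes in the half-plane $\Re s>2/3$.

\medskip
We now describe the argument and what it owes to earlier work. The plan is
that of \cite{KLSW}. One tests $S_X$ against a kernel $G$ built from
$S_{\sqrt X}$ and many short variables. On the minor arcs $G$ is bounded
pointwise in terms of $I_\lambda(\sqrt X)$. The main task is to show that
the integral of $|G|^2$ over the major arcs is $o(X)$, although the
denominators reach almost $\sqrt X$. In \cite{KLSW} this integral is
converted to one of Dirichlet polynomials by a transference lemma
from~\cite{PR2}. All the variables are then split according to their common
factors with the denominator, the additive characters are expanded in Gauss
sums, the resulting characters are reduced to primitive ones, and the hybrid
large sieve is applied on dyadic ranges of conductor and height.

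We avoid this computation by not expanding $G$ on the major arcs. We write
$G=T^kS_{\sqrt X}$, where $T$ is a short sum of dilations
$H(\alpha)\mapsto H(m\alpha)$ with M\"obius weights, and remove one factor
$T$ at a time. Consider a point $\alpha=a/q+\beta$ of the major arcs.
A dilation with $(m,q)=1$ sends $(a,\beta)$ to $(ma,m\beta)$, which is a
translation in the group $(\Z/q\Z)^\times\times\R^\times$. These dilations
together therefore act as a convolution, whose norm is small under $\calH$.
Since $m$ is small, the dilated arcs for different $q$ remain disjoint, and
summing over $q$ costs nothing. The saving is lost only when $m$ has a large
factor in common with $q$. But then $m\alpha$ lies on a major arc with a much
smaller denominator, and induction applies. This last step corresponds to
the observation in \cite{KLSW} that $q$ cannot absorb all the short
variables. The use of disjoint Farey arcs with Parseval's identity is
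familiar from Gallagher's proof of the large sieve~\cite{Gallagher}.

Section~\ref{sec:minor} defines the kernel and bounds it on the minor arcs.
Section~\ref{sec:dilation} proves the convolution estimate.
Section~\ref{sec:major} carries out the induction and deduces
Theorem~\ref{thm:main}.

\section{The kernel and the minor arcs}\label{sec:minor}

Let $k\ge2$ be a fixed integer and let $X$ be large. Implied constants may
depend on $k$, and $o(1)$ refers to $X\to\infty$, uniformly in all
parameters other than $k$. Put
\[
 Q=X^{1/2},\qquad M=Q^{1/k},\qquad D=M^{1-1/k},
\]
so that $D^k=Q/M$ and $D^2\ge M$. For $Y\ge1$, an integer $q\ge1$ and a
function $H$ on $\T$, define
\[
 T_{Y,q}H(\alpha)=\sum_{\substack{m\le Y\\(m,q)=1}}
 \mu(m)\Bigl(1-\frac mY\Bigr)H(m\alpha).
\]
Our kernel is $G=G_k$, where
\[
 G_0=S_Q,\qquad G_j=T_{M,1}G_{j-1}\quad(1\le j\le k).
\]
The frequencies of $G_j$ lie in $[1,QM^j]\subseteq[1,X]$, and its
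coefficients are at most $X^{o(1)}$ in modulus by the divisor bound. Hence
\begin{equation}\label{eq:L2}
 \|G_j\|_2^2\le X^{o(1)}QM^j.
\end{equation}
As $\lambda$ is completely multiplicative and $\lambda\mu=\mu^2$, we also have
\begin{equation}\label{eq:correlation}
 \int_\T S_X\overline G
 =\lfloor Q\rfloor
 \Biggl(\sum_{m\le M}\mu^2(m)\Bigl(1-\frac mM\Bigr)\Biggr)^{k}\gg X.
\end{equation}

Each $G_j$ has its own set of major arcs $\Maj_j$. Write
\[
 \Arc(q,\eta)=\Bigl\{\frac aq+\beta\in\T:\ (a,q)=1,\ q|\beta|\le\eta\Bigr\},
\]
and for $0\le j\le k$ let
\[
 \Maj_j=\bigcup_{1\le q<D^j}\Arc(q,\eta_j),
 \qquad \eta_j=\frac1{2MD^j}.
\]
Note that $\Maj_0$ is empty and that $\eta_k=1/(2Q)$.

The next bound is essentially \cite[Lemma~2.2]{KLSW}. We prove it in full,
using the sampling argument of~\cite{Gallagher}.

\begin{lemma}\label{lem:minor}
If $\alpha\notin\Maj_k$, then $|G(\alpha)|\le X^{o(1)}MQ\,I_\lambda(Q)$.
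\end{lemma}

\begin{proof}
The divisor bound gives
$|G(\alpha)|\le X^{o(1)}\sum_{m\le Q}|S_Q(m\alpha)|$.
Dirichlet's theorem provides a reduced fraction $a/q$ with $q\le2Q$ and
$|\alpha-a/q|\le1/(2Qq)\le q^{-2}$. Since $\alpha\notin\Maj_k$, we have
$q\ge Q/M$, so $[1,Q]$ is covered by $O(M)$ intervals $J$ of length $q/2$.
For $0<|h|\le q/2$ the distance from $h\alpha$ to $\Z$ is at least
$1/q-|h|/q^2\ge1/(2q)$. Thus the arcs $(m\alpha,m\alpha+1/(2q))$ with
$m\in J$ are disjoint in $\T$. Summing the inequality
\[
 |S_Q(x)|\le\int_x^{x+1/(2q)}\bigl(2q|S_Q|+|S_Q'|\bigr)
\]
over the points $x=m\alpha$, we get
\[
 \sum_{m\in J}|S_Q(m\alpha)|\le2q\|S_Q\|_1+\|S_Q'\|_1\ll Q\,I_\lambda(Q),
\]
by Bernstein's inequality $\|S_Q'\|_1\le2\pi Q\|S_Q\|_1$
\cite[Chapter~X, \S3]{Zygmund}. Now sum over $J$.
\end{proof}

\section{A zero-free bound and a mean-value estimate for dilations}
\label{sec:dilation}

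For any character $\chi\bmod q$, primitive or not, and $Y\ge1$, put
\[
 P_Y(s,\chi)=\sum_{m\le Y}\frac{\mu(m)\chi(m)}{m^s}\Bigl(1-\frac mY\Bigr).
\]
Hypothesis $\calH$ enters only through the following standard estimate.

\begin{lemma}\label{lem:zerofree}
Assume $\calH$. For $t\in\R$ and $0<\eps<1$,
\[
 P_Y(\tfrac12+it,\chi)\ll_\eps Y^{1/4}\bigl(q(3+|t|)\bigr)^\eps .
\]
\end{lemma}

\begin{proof}
We first recall Littlewood's argument \cite[\S14.2]{Titchmarsh}.
Let $f(s)=L(s,\chi)$, multiplied by $1-1/s$ if $\chi$ is principal, and let
$\tau=q(3+|t|)$. In $\Re s>2/3$ the function $f$ is holomorphic, has no
zeros, and is $O(q|s|)$ by partial summation. Consider discs centred at
$2+it$. On the disc of radius $1/2$, the Euler product gives $\log f\ll1$.
On the disc of radius $13/10<4/3$, the Borel--Carath\'eodory theorem gives
$\log f\ll\log\tau$. By the three circles theorem,
$\log f\ll(\log\tau)^c$ on the disc of radius $5/4$, for an absolute $c<1$.
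Hence $1/L(\sigma+it,\chi)\ll_\eps\tau^\eps$ for $3/4\le\sigma\le2$ and all
real $t$. The lemma follows on moving the contour to $\Re w=1/4$ in
\[
 P_Y(\tfrac12+it,\chi)=\frac1{2\pi i}\int_{\Re w=1}
 \frac{Y^w}{L(\frac12+it+w,\chi)}\,\frac{dw}{w(w+1)}.\qedhere
\]
\end{proof}

The next lemma is the key step. It requires no arithmetic information
about $H$.

\begin{lemma}\label{lem:dilation}
Assume $\calH$. Let $1\le q,Y\le X$ and $0<\eta<1/(2Y)$, and let $H$ be a
trigonometric polynomial with $|H|+|H'|\le X^3$ on $\T$. Then
\[
 \int_{\Arc(q,\eta)}|T_{Y,q}H|^2
 \le X^{o(1)}Y^{1/2}\int_{\Arc(q,Y\eta)}|H|^2+O(X^{-2}).
\]
\end{lemma}

\begin{proof}
The $\varphi(q)$ arcs forming $\Arc(q,Y\eta)$ are disjoint. We treat the
halves on which $\beta>0$; the other halves follow on replacing $H(\alpha)$
by $H(-\alpha)$. For $\chi\bmod q$, set
\[
 h(\beta)=\sum_{a\bmod q}\overline\chi(a)H\Bigl(\frac aq+\beta\Bigr)
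 \qquad(0<\beta\le Y\eta/q)
\]
and $h(\beta)=0$ for larger $\beta$, and let
\[
 g(\beta)=\sum_{m\le Y}\mu(m)\chi(m)\Bigl(1-\frac mY\Bigr)h(m\beta)
 \qquad(\beta>0).
\]
Multiplication by an integer coprime to $q$ permutes the reduced residues, so
\[
 g(\beta)=\sum_{a\bmod q}\overline\chi(a)\,(T_{Y,q}H)\Bigl(\frac aq+\beta\Bigr)
 \qquad(0<\beta\le\eta/q).
\]
By orthogonality of characters, the lemma will follow by averaging over
$\chi$ the inequality
\begin{equation}\label{eq:onechar}
 \int_0^\infty|g|^2\le X^{o(1)}Y^{1/2}\int_0^\infty|h|^2+O(X^{-2}).
\end{equation}

Let $\widetilde h(s)=\int_0^\infty h(\beta)\beta^{s-1}\,d\beta$ be the Mellin
transform. Then $\widetilde g(s)=P_Y(s,\chi)\widetilde h(s)$, and
Plancherel's theorem gives
\[
 \int_0^\infty|g|^2=\frac1{2\pi}\int_\R
 |P_Y(\tfrac12+it,\chi)|^2\,|\widetilde h(\tfrac12+it)|^2\,dt .
\]
For $|t|\le X^{11}$ we have $|P_Y|^2\le X^{o(1)}Y^{1/2}$ by
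Lemma~\ref{lem:zerofree}. By Plancherel's theorem for $h$, this range
contributes at most the first term on the right of \eqref{eq:onechar}.
For $|t|>X^{11}$ we use the trivial bound $|P_Y|^2\le4X$. On its support,
which lies in $[0,1]$, the function $h$ satisfies $|h|+|h'|\le X^4$, so
integration by parts gives $\widetilde h(\frac12+it)\ll X^4/|t|$. This range
therefore contributes $O(X^{1+8-11})=O(X^{-2})$.
\end{proof}

\section{The major arcs and the proof of Theorem \ref{thm:main}}
\label{sec:major}

\begin{proposition}\label{prop:major}
Assume $\calH$. For $0\le j\le k$,
\begin{equation}\label{eq:major}
 E_j:=\int_{\Maj_j}|G_j|^2\le X^{o(1)}QM^j\sqrt{D/M}.
\end{equation}
In particular, $E_k\le X^{1-1/(4k^2)+o(1)}$.
\end{proposition}

\begin{proof}
We use induction on $j$, starting from $E_0=0$. Let $1\le j\le k$ and put
$H_d(\alpha)=G_{j-1}(d\alpha)$ for $d\le M$. This polynomial has degree at
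most $X$, so $|H_d|+|H_d'|\le X^{2+o(1)}$.

Given $q$, every squarefree $m$ factors uniquely as $dm'$ with $d\mid q$ and
$(m',q)=1$. Therefore
\[
 G_j=\sum_{d\mid q,\ d\le M}\mu(d)\,T_{M/d,q}H_d .
\]
We use this identity on $\Arc(q,\eta_j)$ for each $q<D^j$. It has $X^{o(1)}$
terms, so the Cauchy--Schwarz inequality and Lemma~\ref{lem:dilation} yield
\begin{equation}\label{eq:step}
 E_j\le X^{o(1)}\sum_{d\le M}\Bigl(\frac Md\Bigr)^{1/2}V_d+O(1),
 \qquad
 V_d=\sum_{\substack{q<D^j\\ d\mid q}}
 \int_{\Arc(q,M\eta_j/d)}|G_{j-1}(d\alpha)|^2\,d\alpha .
\end{equation}

The arcs occurring in $V_d$ are disjoint, because distinct reduced fractions
with denominators $q,q'<D^j$ are at distance at least
\[
 \frac1{qq'}>\frac{q+q'}{2D^jqq'}=\frac{M\eta_j}{q}+\frac{M\eta_j}{q'}.
\]
Since $\alpha\mapsto d\alpha$ preserves the measure on $\T$, it follows that
$V_d\le\|G_{j-1}\|_2^2$ for every $d$.

For $d>D$ we even have $V_d\le E_{j-1}$, because $\alpha\mapsto d\alpha$ then
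maps these arcs into $\Maj_{j-1}$. Indeed, it sends $a/q+\beta$ to
$a/r+d\beta$, where $r=q/d<D^{j-1}$ is coprime to $a$ and
\[
 r|d\beta|=q|\beta|\le M\eta_j/D\le D\eta_j=\eta_{j-1}.
\]

Insert these two bounds in \eqref{eq:step}, for $d\le D$ and $d>D$
respectively. We obtain
\[
 E_j\le X^{o(1)}\Bigl(\sqrt{MD}\,\|G_{j-1}\|_2^2+ME_{j-1}\Bigr)+O(1),
\]
and \eqref{eq:major} follows from \eqref{eq:L2} and the inductive hypothesis.
The last assertion holds because $QM^k=X$ and $D/M=X^{-1/(2k^2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:trivial} we have $0\le\ell\le\calL\le1/2$.

Suppose first that $\calH$ fails. The $L$-function of a character and that of
the primitive character inducing it have the same zeros in $\Re s>0$. So
\eqref{eq:PR} applies with $\Re\rho>2/3$ and gives $\calL\ge\ell>1/3$,
whence $2\ell+\calL>1$.

Suppose now that $\calH$ holds. By Proposition~\ref{prop:major}, the set
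$\Maj_k$ contributes at most $\|S_X\|_2E_k^{1/2}=o(X)$ to the integral in
\eqref{eq:correlation}. Hence, by Lemma~\ref{lem:minor},
\[
 X\ll\int_{\T\setminus\Maj_k}|S_XG|
 \le X^{o(1)}MQ\,I_\lambda(Q)\,I_\lambda(X),
\]
that is,
\[
 I_\lambda(X)\,I_\lambda(X^{1/2})\ge X^{1/2-1/(2k)-o(1)}.
\]
Let $X\to\infty$ along a sequence on which
$\log I_\lambda(X)/\log X\to\ell$. As
$I_\lambda(X^{1/2})\le X^{\calL/2+o(1)}$, we find that
$2\ell+\calL\ge1-1/k$. This holds for every $k\ge2$, so $2\ell+\calL\ge1$.

In both cases $3\calL\ge2\ell+\calL\ge1$. The final claim of the theorem
follows from the definition of $\calL$, since
$I_\lambda(X)=I_\lambda(\lfloor X\rfloor)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Gallagher}
P. X. Gallagher, \emph{The large sieve},
Mathematika \textbf{14} (1967), 14--20.

\bibitem{KLSW}
B. Krause, J. Li, Y.-C. Sun and H. Wang,
\emph{On the lower bound for the $L^1$ norm of Liouville exponential
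sums.~II}, arXiv:2611.10790.

\bibitem{LSW}
J. Li, Y.-C. Sun and H. Wang,
\emph{On the lower bound for the $L^1$ norm of Liouville exponential
sums.~I}, arXiv:2611.03589.

\bibitem{PR1}
M. Pandey and M. Radziwi\l\l,
\emph{$L^1$ means of exponential sums with multiplicative coefficients.~I},
Compos. Math. \textbf{162} (2026), no.~6, 1247--1255; arXiv:2307.10329.

\bibitem{PR2}
M. Pandey and M. Radziwi\l\l,
\emph{$L^1$ means of exponential sums with multiplicative coefficients.~II},
arXiv:2510.20194.

\bibitem{Titchmarsh}
E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed.,
revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Zygmund}
A. Zygmund, \emph{Trigonometric Series}, Vol.~II, 2nd ed.,
Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
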